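\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\WDiv}{WDiv}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divi}{div}

\begin{document}
\title{Cox rings of good quotients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of B\"aker's theorem that finite generation of the Cox ring passes to good quotients of open subsets.
\end{abstract}
\maketitle

\section{Introduction}

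\noindent
We work with irreducible varieties over an algebraically closed field $\KK$ of characteristic zero. For a Weil divisor $D$ on a normal variety $X$ put
\[
 L_X(D):=\{f\in\KK(X)^*;\ \divi(f)+D\ge 0\}\cup\{0\}.
\]
The \emph{Cox ring} $\cR(X)$ is the direct sum of these spaces, one for each divisor class; its multiplication is recalled in Section~3. As in \cite{Bae}, saying that $X$ has a finitely generated Cox ring includes the conditions that $\Cl(X)$ is finitely generated and $\cO(X)^*=\KK^*$. A \emph{good quotient} for an action of a reductive group $G$ on a variety $U$ is an affine invariant morphism $\pi\colon U\to Y$ with $\cO_Y=(\pi_*\cO_U)^G$. Groups need not be connected. Our aim is a simple proof of the following result.

\begin{theorem}[{B\"aker \cite[Theorem~1.1]{Bae}}]
\label{main}
Suppose that the normal variety $X$ has a finitely generated Cox ring and carries an action of a reductive affine algebraic group $G$. If $\pi\colon U\to Y$ is a good quotient of an invariant open subset $U\subseteq X$ and $\cO(Y)^*=\KK^*$, then $\Cl(Y)$ and $\cR(Y)$ are finitely generated.
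\end{theorem}

The theorem confirmed an expectation of Hu and Keel \cite[Remark~2.3.1]{HK}. Maslovari\'c \cite{Mas} gave another proof for projective geometric quotients of Mori dream spaces with finite stabilizers. Braun, Greb, Langlois and Moraga \cite[Theorem~6]{BGLM} removed the hypotheses on units, and Okawa \cite{Oka} proved an analogue for surjective morphisms of projective varieties.

The proof in \cite{Bae} takes place on $U$, where non-constant units may occur. It controls $\Cl(Y)$ by means of the equivariant Picard group, two exact sequences involving group cohomology, and the structure of $\cO(U)^*$, all taken from \cite{KKV}. It also needs linearizations on a relative spectrum and a finiteness theorem for divisorial algebras over open subsets, which is obtained by ascent from a Veronese subalgebra of finite index and localization.

We use none of these tools. Instead, we pull divisors back from $Y$ to $U$ and take their \emph{closures in $X$}. This operation does not respect linear equivalence, but that does no harm. On $X$ all units are constant, so an equation of an invariant divisor is a semi-invariant, and characters take the place of cohomology. Moreover, algebras of sections over $X$ can be read off directly from $\cR(X)$. For Weil divisors $D_1,\dots,D_n$ on $X$, not necessarily independent, write
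\[
 S_X(D_1,\dots,D_n):=\bigoplus_{a\in\ZZ^n}L_X(a_1D_1+\dots+a_nD_n)\,t^a\ \subseteq\ \KK(X)[t_1^{\pm1},\dots,t_n^{\pm1}].
\]
If the $D_i$ are $G$-invariant, then $G$ acts on this algebra by fixing the $t_i$ and by $(g\cdot f)(x)=f(g^{-1}\cdot x)$ on the coefficients. The comparison of $Y$ with $X$ requires neither reductivity nor Cox rings.

\begin{theorem}
\label{compare}
Let $X$ be a normal variety with $\Cl(X)$ finitely generated and $\cO(X)^*=\KK^*$, acted on by an affine algebraic group $G$. Let $U\subseteq X$ be open and invariant, and let $\pi\colon U\to Y$ be an invariant morphism of varieties with $\cO_Y=(\pi_*\cO_U)^G$. Then $Y$ is normal and the following hold.
\begin{enumerate}
\item[(i)] The group $\Cl(Y)$ is finitely generated.
\item[(ii)] For any Weil divisors $D_1,\dots,D_n$ on $Y$ there are $G$-invariant Weil divisors $E_0,\dots,E_n$ on $X$ and a surjective homomorphism of $\KK$-algebras
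\[
 S_X(E_0,\dots,E_n)^G\ \to\ S_Y(D_1,\dots,D_n).
\]
\end{enumerate}
\end{theorem}

Besides Dickson's lemma, which says that a subset of $\ZZ_{\ge0}^r$ has only finitely many minimal elements, the proofs use three textbook facts about an affine algebraic group $G$.
\begin{enumerate}
\item[(A)] The character group $\XX(G)$ is finitely generated. (The commutative group $G/[G,G]$ is the product of a diagonalizable and a unipotent group.)
\item[(B)] For every $G$-variety $W$ the $G$-module $\cO(W)$ is rational \cite[Lemma~2.5]{KKLV}.
\item[(C)] Hilbert's theorem: if $G$ is reductive and acts rationally on a finitely generated $\KK$-algebra $S$, then $S^G$ is finitely generated \cite[Theorem~1.1]{MFK}.
\end{enumerate}

The plan of viewing sections on $Y$ as invariants and finishing with (C) is B\"aker's. Bounding the class group of a quotient by $\Cl(X)$ and $\XX(G)$ goes back to Magid \cite{Mag} for connected $G$ and affine $X$; see Hashimoto \cite{Has} for a very general form of (i). Extra grading variables that absorb poles along $X\setminus U$ occur, for almost factorial affine $X$, in the proof of \cite[Lemma~3.8]{Mas}. What we add is that taking closures lets these elementary devices prove the whole theorem.

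\section{Proof of Theorem 1.2}

The condition $\cO_Y=(\pi_*\cO_U)^G$ makes $\pi$ dominant, so we regard $\KK(Y)$ as a subfield of $\KK(X)$. For nonempty open $V\subseteq Y$ the ring $\cO(V)=\cO(\pi^{-1}(V))\cap\KK(X)^G$ is integrally closed, so $Y$ is normal. Hence replacing $Y$ by its smooth locus, and $U$ by the preimage of that locus, changes neither $\Cl(Y)$ nor the spaces $L_Y(D)$. We may thus assume that all divisors on $Y$ are Cartier. The variety $X$ is left untouched.

For $D\in\WDiv(Y)$ let $D^*\in\WDiv(X)$ be obtained from $\pi^*D$ by replacing each prime component with its closure in $X$. The map $D\mapsto D^*$ is additive. Let $E$ be the sum of the finitely many prime divisors of $X$ contained in $X\setminus U$. Since $\pi$ and $U$ are $G$-invariant, so are the divisors $D^*$ and $E$.

\begin{proof}[Proof of Theorem~\ref{compare}]
Both assertions come from the following equality of subspaces of $\KK(X)$:
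\begin{equation}
\label{key}
 L_Y(D)\ =\ L_U(\pi^*D)^G\ =\ \bigcup_{m\in\ZZ}L_X(D^*+mE)^G.
\end{equation}
For the first equality, cover $Y$ by open sets $V$ on which $D$ has an equation $h_V\in\KK(Y)^*$. A function $f\in\KK(X)$ lies in $L_Y(D)$ if and only if $fh_V\in\cO(V)$ for all $V$. It lies in $L_U(\pi^*D)^G$ if and only if $fh_V\in\cO(\pi^{-1}(V))^G$ for all $V$. These are the same condition. The second equality holds because a rational function has poles of finite order along the components of $E$.

(i) Let $N\subseteq\WDiv(Y)$ be the kernel of the homomorphism $D\mapsto[D^*]\in\Cl(X)$. For $D\in N$ write $D^*=\divi(f)$. As $\cO(X)^*=\KK^*$, the function $f$ is unique up to a constant. Every translate $g\cdot f$ has the same divisor as $f$, and therefore
\[
 g\cdot f=\chi_D(g)f\qquad\text{with }\chi_D(g)\in\KK^*.
\]
The homomorphism $\chi_D\colon G\to\KK^*$ is a character, because $\chi_D(g)=f(g^{-1}\cdot x)/f(x)$ for any fixed $x\notin\Supp(D^*)$. Let $N_0\subseteq N$ be the kernel of the homomorphism $D\mapsto\chi_D$. We have embeddings
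\[
 \WDiv(Y)/N\hookrightarrow\Cl(X),\qquad N/N_0\hookrightarrow\XX(G),
\]
so $\WDiv(Y)/N_0$ is finitely generated by (A). If $D\in N_0$, then $f$ is invariant, and \eqref{key} gives $f\in L_Y(-D)$ and $f^{-1}\in L_Y(D)$. This says that $D$ is the divisor of $f$ on $Y$. Hence $\Cl(Y)$ is a quotient of $\WDiv(Y)/N_0$.

(ii) Take $E_0:=E$ and $E_i:=D_i^*$ for $i=1,\dots,n$. Then
\[
 S_X(E_0,\dots,E_n)^G=\bigoplus_{m\in\ZZ,\ a\in\ZZ^n}L_X\bigl((a_1D_1+\dots+a_nD_n)^*+mE\bigr)^G\,t_0^m\,t^a,
\]
and by \eqref{key} the substitution $t_0\mapsto1$ maps this algebra onto $S_Y(D_1,\dots,D_n)$.
\end{proof}

\begin{example}
Let $G=\KK^*$ act on $X=\KK^2$ with weights $1,-1$ on the coordinates $x,y$. Take $U=\{x\neq0\}$ and $Y=\KK$ with coordinate $z=xy$. For $D=\divi(z)$ we get $D^*=\divi(y)$ and $E=\divi(x)$. Here $L_X(D^*)^G=\KK[z]$, whereas $L_Y(D)=z^{-1}\KK[z]=L_X(D^*+E)^G$. So $E$ cannot be omitted from \eqref{key}. Also, $D$ is principal but does not lie in $N_0$; the proof of (i) only needs that the members of $N_0$ are principal.
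\end{example}

\section{Proof of Theorem 1.1}

To define $\cR(X)$, one chooses a finitely generated group $K\subseteq\WDiv(X)$ mapping onto $\Cl(X)$. For the principal divisors $P\in K$ one chooses equations $h_P$ with $h_{P+P'}=h_Ph_{P'}$. Then $\cR(X)$ is the quotient of $\bigoplus_{D\in K}L_X(D)$ by the ideal generated by the elements $1-h_P$, where $h_P$ has degree $-P$; see \cite[Section~1.4]{ADHL}. These relations just identify $L_X(D)$ with $L_X(D-P)$ through multiplication by $h_P$. Thus $\cR(X)$ is $\Cl(X)$-graded, and for $D\in K$ the projection restricts to linear bijections
\[
 p_D\colon L_X(D)\to\cR(X)_{[D]}\qquad\text{with}\qquad p_D(f)\,p_{D'}(f')=p_{D+D'}(ff').
\]

The next lemma is well known. It is contained in \cite[Theorem~1.2]{Bae} for independent divisors; compare also \cite[Section~1.1.2]{ADHL} and \cite{DP}. The standard device of adjoining variables and taking degree zero proves it directly.

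\begin{lemma}
\label{degzero}
If $X$ has a finitely generated Cox ring, then $S_X(E_0,\dots,E_n)$ is finitely generated for all Weil divisors $E_0,\dots,E_n$ on $X$.
\end{lemma}

\begin{proof}
Adding $\divi(h)$ to $E_i$ changes the algebra only by the substitution $t_i\mapsto h^{-1}t_i$, so we may assume that all $E_i$ lie in $K$. Extend the $\Cl(X)$-grading of $\cR(X)$ to
\[
 A:=\cR(X)[t_0^{\pm1},\dots,t_n^{\pm1}],\qquad \deg(t_i):=-[E_i].
\]
Applying the maps $p_D$ to the coefficients identifies $S_X(E_0,\dots,E_n)$ with the degree zero part $A_0$. Choose homogeneous generators $x_1,\dots,x_r$ of $A$. Then $A_0$ is spanned by the monomials $x^\nu$ with exponent in
\[
 M:=\{\nu\in\ZZ_{\ge0}^r;\ \nu_1\deg(x_1)+\dots+\nu_r\deg(x_r)=0\}.
\]
If $\mu,\nu\in M$ and $\mu\le\nu$ componentwise, then $\nu-\mu\in M$. So the monoid $M$ is generated by the minimal elements of $M\setminus\{0\}$. By Dickson's lemma there are finitely many of these, and the corresponding monomials generate $A_0$.
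\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{compare}~(i) the group $\Cl(Y)$ is finitely generated. Hence $\cR(Y)$ is defined, and by construction it is a quotient of some $S_Y(D_1,\dots,D_n)$. By Theorem~\ref{compare}~(ii) it is then a quotient of $S^G$, where $S:=S_X(E_0,\dots,E_n)$ with invariant divisors $E_i$. The algebra $S$ is finitely generated by Lemma~\ref{degzero}. It is a $G$-submodule of $\cO(W)[t_0^{\pm1},\dots,t_n^{\pm1}]$, where $W\subseteq X$ is the complement of the supports of the $E_i$, so $G$ acts rationally on it by (B). By (C) the algebra $S^G$ is finitely generated, and so is its quotient $\cR(Y)$.
\end{proof}

\begin{remark}
We have not used that $\pi$ is affine. Characteristic zero entered only through (C), which holds in every characteristic by the theorems of Nagata and Haboush \cite[Appendix to Chapter~1]{MFK}. For trivial $G$ and $Y=U$, Theorem~\ref{compare}~(ii) and Lemma~\ref{degzero} show that every $S_U(D_1,\dots,D_n)$ is finitely generated. So B\"aker's auxiliary result \cite[Theorem~1.2]{Bae} comes out as a consequence.
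\end{remark}

\begin{remark}
One more ingredient removes the hypotheses on units, as in \cite[Theorem~6]{BGLM}. The Cox rings may then depend on the choices made, but this section applies to any choice, and only the proof of Theorem~\ref{compare}~(i) has to be adapted. By Rosenlicht's theorem \cite[Proposition~1.3]{KKV}, for every $G$-variety $W$ the group $\cO(W)^*/\KK^*$ is finitely generated and the identity component $G^0$ acts trivially on it.

Let $F$ be the group of pairs $(D,f)$ with $D^*=\divi(f)$; it maps onto $N$. Taking $W=X\setminus\Supp(D^*)$ shows that each such $f$ is a $G^0$-semi-invariant. Let $g_1,\dots,g_s$ represent $G/G^0$, and send $(D,f)$ to the class of $((g_i\cdot f)/f)_i$ in the finitely generated group $(\cO(X)^*/\KK^*)^s$. On the kernel of this homomorphism $f$ is a $G$-semi-invariant and defines a character as before. Hence $F/F_0$ is finitely generated, where $F_0$ consists of the pairs with $f$ invariant. The proof concludes as before, with the image of $F_0$ in $N$ as $N_0$.
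\end{remark}

\end{document}
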